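\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title{Plane partitions with bounded size of parts and factorial Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of Kamioka's product formula for boxed plane partitions,
  a common generalization of the generating functions of MacMahon, Stanley and Gansner.
  A change of variables turns Kamioka's sum into a factorial Schur polynomial of rectangular shape.
  The symmetry of this polynomial is proved by one telescoping sum,
  and after a cyclic shift of the variables only the zero plane partition contributes.
  The proof is self-contained and uses no determinants, lattice paths or orthogonal polynomials.
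\end{abstract}

\section{Introduction}
\label{sec:introduction}

By a plane partition we mean an array $\pi=(\pi_{i,j})_{i,j\ge1}$ of nonnegative integers, called parts,
which weakly decrease along rows and columns and of which only finitely many are nonzero.
Its \emph{norm} and its \emph{$\ell$-traces} are
\begin{align}
  |\pi|=\sum_{i,j}\pi_{i,j},\qquad
  \mathsf{tr}_{\ell}(\pi)=\sum_{j-i=\ell}\pi_{i,j}\quad(\ell\in\mathbb{Z}).
\end{align}
Let $\mathcal{P}(r,c)$ consist of the plane partitions supported in the first $r$ rows and the first $c$ columns,
and let $\mathcal{P}(r,c,n)$ be the subset on which $\pi_{1,1}\le n$.
The classical formula of MacMahon \cite{MacMahon} for parts of \emph{bounded} size is
\begin{align} \label{eq:MacMahon}
  \sum_{\pi\in\mathcal{P}(r,c,n)}q^{|\pi|}
  =\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}\frac{1-q^{i+j+k+2}}{1-q^{i+j+k+1}}.
\end{align}
For parts of \emph{unbounded} size more statistics can be recorded.
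Stanley \cite{Stanley} keeps track of $\mathsf{tr}_0$ together with the norm,
and Gansner \cite{GansnerBurge,GansnerHG} of all the traces:
\begin{align} \label{eq:Gansner}
  \sum_{\pi\in\mathcal{P}(r,c)}\prod_{-r<\ell<c}q_{\ell}^{\mathsf{tr}_{\ell}(\pi)}
  =\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\left(1-q_{-i}q_{-i+1}\cdots q_{j}\right)^{-1}.
\end{align}

Kamioka \cite[Theorem 17]{Kamioka2015} unifies \eqref{eq:MacMahon} and \eqref{eq:Gansner}:
once an explicit weight is inserted, the sum in \eqref{eq:Gansner} also factors over $\mathcal{P}(r,c,n)$.
His proof (see also \cite{Kamioka2016}) interprets the moments of biorthogonal polynomials by lattice paths and
converts the sum into a determinant by the Lindstr\"om--Gessel--Viennot method.
The determinant is evaluated with a new family of biorthogonal polynomials,
whose orthogonality requires a generalization of the $q$-Chu--Vandermonde identity.
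In \cite{Kamioka2017} he extends the formula to reverse plane partitions of any shape.
That proof combines non-intersecting paths with the determinant solutions of the discrete two-dimensional Toda molecule,
and then specializes to a particular solution.
Lai \cite{Lai} proves the two-parameter case \cite[Theorem 9]{Kamioka2015} by graphical condensation of lozenge tilings,
and suggests that his method should extend to the general case.
One is led to ask:
\emph{Can the product be read off from the sum itself?}
We show that it can.
After a suitable permutation of the variables, the product is the only nonzero term of the sum.

Our tool is a \emph{factorial Schur polynomial}.
These polynomials originate with Biedenharn and Louck \cite{BiedenharnLouck} and, for arbitrary parameters,
with Macdonald \cite{Macdonald} and Goulden and Greene \cite{GouldenGreene}.
We need two of their properties, symmetry and vanishing.
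Both are known, and both are proved below in the form required.
For the symmetry we group tableaux in the manner of Bender and Knuth \cite{BenderKnuth};
factorial versions of their argument appear in \cite[Theorem 4.3]{McNamara} and \cite{Kreiman}.
The term-by-term vanishing of a tableau sum is an idea found in Okounkov \cite[\S 3.8]{Okounkov}.
The work closest in spirit is that of Morales, Pak and Panova \cite{MPP},
who apply the symmetry of factorial Schur polynomials to product formulae for skew shapes and to weighted lozenge tilings;
see also Pak and Petrov \cite{PakPetrov}.
What the present paper adds is the observation that Kamioka's sum is, up to normalization, such a polynomial
(equation \eqref{eq:summand}), and the resulting proof of his theorem.

The paper has two further sections.
Section \ref{sec:Schur} establishes the symmetry (Lemma \ref{lem:symmetry}) and
deduces a product evaluation (Proposition \ref{prop:product}).
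Section \ref{sec:formula} states Kamioka's formula in full (Theorem \ref{thm:main}) and
obtains it from that evaluation by a substitution.

\section{Factorial Schur polynomials}
\label{sec:Schur}

Fix integers $r,c,n\ge0$.
Empty products are equal to $1$.
For $\pi\in\mathcal{P}(r,c,n)$ put
\begin{align}
  \lambda_{k,i}=\lambda_{k,i}(\pi)=\#\{j:\pi_{i,j}\ge k\},\qquad 1\le k\le n,\quad 1\le i\le r.
\end{align}
If $\pi$ is drawn as a stack of cubes, the partition $(\lambda_{k,1},\dots,\lambda_{k,r})$ is its $k$-th horizontal layer.
The map $\pi\mapsto(\lambda_{k,i})$ is a bijection from $\mathcal{P}(r,c,n)$ to
the $n\times r$ arrays with entries in $\{0,\dots,c\}$ and weakly decreasing rows and columns.

For indeterminates $\bm{x}=(x_{-r},\dots,x_{c-1})$ and $\bm{y}=(y_0,\dots,y_{c+n-1})$ define
\begin{align} \label{eq:Z}
  Z(\bm{x};\bm{y})
  =\sum_{\pi\in\mathcal{P}(r,c,n)}\prod_{k=1}^{n}\prod_{i=1}^{r}
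  \left(x_{\lambda_{k,i}-i}-y_{\lambda_{k,i}+n-k}\right).
\end{align}
Up to the sign $(-1)^{rn}$ this is the factorial Schur polynomial
$s_{(r^n)}(y_{c+n-1},\dots,y_0\mid x_{c-1},x_{c-2},\dots)$,
but only the definition \eqref{eq:Z} will be used.

\begin{lem}[cf.~\cite{Macdonald,GouldenGreene}] \label{lem:symmetry}
  The polynomial $Z(\bm{x};\bm{y})$ is symmetric in $y_0,\dots,y_{c+n-1}$.
\end{lem}

\begin{proof}
  Put $T_{k,i}=\lambda_{k,i}+n-k$.
  Then $T$ runs over all $n\times r$ arrays with entries in $\{0,\dots,c+n-1\}$,
  weakly decreasing rows and strictly decreasing columns.
  An entry $t$ in the cell $(k,i)$ contributes the factor $x_{t-n+k-i}-y_t$.

  Fix $t$ with $0\le t<c+n-1$, and write $u=y_{t+1}$ and $v=y_t$.
  Fix also the positions and values of all entries other than $t$ and $t+1$.
  It suffices to show that the sum over the arrays with these fixed entries is symmetric in $u$ and $v$.

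  If a column contains both $t+1$ and $t$, these two entries are forced, with $t+1$ directly above $t$.
  We call them \emph{paired}.
  Their factors involve the same variable $x_\ell$, so their product $(x_\ell-u)(x_\ell-v)$ is symmetric.

  Call the remaining cells containing $t$ or $t+1$ \emph{free}.
  A $t+1$ to the left of a paired $t+1$ is paired, since the entry below it is at least $t$ and less than $t+1$.
  Likewise a $t$ to the right of a paired $t$ is paired.
  In each row the entries $t+1$ and $t$ therefore form a pattern
  \begin{align*}
    \underbrace{t+1,\dots,t+1}_{\text{paired}},\
    \underbrace{\overbrace{t+1,\dots,t+1}^{s},\ \overbrace{t,\dots,t}^{m-s}}_{\text{free}},\
    \underbrace{t,\dots,t}_{\text{paired}}.
  \end{align*}
  The other entries in the column of a free cell are greater than $t+1$ or less than $t$.
  Hence $s\in\{0,\dots,m\}$ can be chosen arbitrarily and independently in each row,
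  and the sum over the free cells is a product of one sum for each row with $m\ge1$.

  Let the free cells of row $k$ lie in the columns $i_0+1,\dots,i_0+m$,
  and put $\xi_j=x_{t+1-n+k-i_0-j}$ for $1\le j\le m+1$.
  The $j$-th free cell contributes $\xi_j-u$ if it contains $t+1$, and $\xi_{j+1}-v$ if it contains $t$.
  The sum for this row is thus
  \begin{align} \label{eq:telescope}
    \sum_{s=0}^{m}\prod_{j=1}^{s}(\xi_j-u)\prod_{j=s+2}^{m+1}(\xi_j-v)
    =\frac{\prod_{j=1}^{m+1}(\xi_j-u)-\prod_{j=1}^{m+1}(\xi_j-v)}{v-u}.
  \end{align}
  Indeed, the left-hand side telescopes when its $s$-th term is multiplied by
  $v-u=(\xi_{s+1}-u)-(\xi_{s+1}-v)$.
  The right-hand side is symmetric in $u$ and $v$.
\end{proof}

\begin{prop} \label{prop:product}
  If $x_j=y_j$ for $0\le j<c$, then
  \begin{align} \label{eq:product}
    Z(\bm{x};\bm{y})=\prod_{k=1}^{n}\prod_{i=1}^{r}(x_{-i}-y_{c+n-k}).
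  \end{align}
\end{prop}

\begin{proof}
  By Lemma \ref{lem:symmetry} we may replace $\bm{y}$ in \eqref{eq:Z} with
  \begin{align*}
    (y'_0,\dots,y'_{c+n-1})=(y_c,\dots,y_{c+n-1},\,y_0,\dots,y_{c-1}).
  \end{align*}
  If $\pi\ne0$, then $j=\lambda_{1,1}-1$ satisfies $0\le j<c$,
  and the factor with $k=i=1$ is $x_j-y'_{n+j}=x_j-y_j=0$.
  The only remaining term is that of $\pi=0$, which is the right-hand side of \eqref{eq:product}.
\end{proof}

\section{Product formula for plane partitions with bounded size of parts}
\label{sec:formula}

Let $a,p_1,p_2,\dots,q_1,q_2,\dots$ be indeterminates.
Following \cite{Kamioka2015} we write, for $m,s\ge0$,
\begin{align}
  \bm{p}^{\overline{m}}=p_1\cdots p_m,\qquad
  \bm{q}^{\overline{m}}=q_1\cdots q_m,\qquad
  \bm{q}_{s}^{\overline{m}}=q_{s+1}\cdots q_{s+m}.
\end{align}
Let $D_k$ be the side of the Durfee square of the $k$-th layer of $\pi$,
so that $i\le D_k$ if and only if $\lambda_{k,i}\ge i$.

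\begin{thm}[{Kamioka \cite[Theorem 17]{Kamioka2015}}] \label{thm:main}
  For all integers $r,c,n\ge0$,
  \begin{multline} \label{eq:main}
    \sum_{\pi\in\mathcal{P}(r,c,n)}
    a^{\mathsf{tr}_{0}(\pi)}
    \left(\prod_{i=1}^{r-1}p_i^{\mathsf{tr}_{-i}(\pi)}\right)
    \left(\prod_{j=1}^{c-1}q_j^{\mathsf{tr}_{j}(\pi)}\right)
    \omega_{r,n}(\pi) \\
    =\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}
    \frac{1-a\bm{p}^{\overline{i}}\bm{q}^{\overline{j+k+1}}}{1-a\bm{p}^{\overline{i}}\bm{q}^{\overline{j+k}}},
  \end{multline}
  where
  \begin{align} \label{eq:omega}
    \omega_{r,n}(\pi)=\prod_{k=1}^{\pi_{1,1}}
    \frac{\displaystyle
      \prod_{i=1}^{D_k}\left(1-\bm{q}_{\lambda_{k,i}-i}^{\overline{n-k+i}}\right)
      \prod_{i=D_k+1}^{r}\left(1-a\bm{p}^{\overline{i-\lambda_{k,i}-1}}\bm{q}^{\overline{n-k+\lambda_{k,i}}}\right)}
    {\displaystyle\prod_{i=1}^{r}\left(1-a\bm{p}^{\overline{i-1}}\bm{q}^{\overline{n-k}}\right)}.
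  \end{align}
\end{thm}

\begin{proof}
  Collect all the parameters into one sequence by setting
  \begin{align} \label{eq:z}
    z_{j}=\bm{q}^{\overline{j}}\quad(j\ge0),\qquad
    z_{-i}=\frac{1}{a\bm{p}^{\overline{i-1}}}\quad(i\ge1).
  \end{align}
  The ratio $z_\ell/z_{\ell-1}$ equals $p_{-\ell}$, $a$ or $q_\ell$ according as $\ell<0$, $\ell=0$ or $\ell>0$.
  Each cube of $\pi$ above the position $(i,j)$ therefore contributes $z_{j-i}/z_{j-i-1}$ to
  the monomial in front of $\omega_{r,n}(\pi)$ in \eqref{eq:main}.
  Taking the cubes layer by layer, we see that this monomial is
  \begin{align} \label{eq:monomial}
    \prod_{k=1}^{n}\prod_{i=1}^{r}\prod_{j=1}^{\lambda_{k,i}}\frac{z_{j-i}}{z_{j-i-1}}
    =\prod_{k=1}^{n}\prod_{i=1}^{r}\frac{z_{\lambda_{k,i}-i}}{z_{-i}}.
  \end{align}

  The two kinds of factors in the numerator of \eqref{eq:omega} are both equal to
  $1-z_{\lambda_{k,i}+n-k}/z_{\lambda_{k,i}-i}$.
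  They are the cases $\lambda_{k,i}-i\ge0$ and $\lambda_{k,i}-i<0$ of \eqref{eq:z}.
  Hence
  \begin{align} \label{eq:omegaz}
    \omega_{r,n}(\pi)=\prod_{k=1}^{n}\prod_{i=1}^{r}
    \frac{1-z_{\lambda_{k,i}+n-k}/z_{\lambda_{k,i}-i}}{1-z_{n-k}/z_{-i}}.
  \end{align}
  Here $k$ may run up to $n$ because for $k>\pi_{1,1}$ we have $\lambda_{k,i}=0$ and the fraction is $1$.
  Multiplying \eqref{eq:monomial} by \eqref{eq:omegaz}, we find that the term of $\pi$ in \eqref{eq:main} is
  \begin{align} \label{eq:summand}
    \prod_{k=1}^{n}\prod_{i=1}^{r}\frac{z_{\lambda_{k,i}-i}-z_{\lambda_{k,i}+n-k}}{z_{-i}-z_{n-k}}.
  \end{align}

  The denominator does not depend on $\pi$.
  Proposition \ref{prop:product} with $x_\ell=z_\ell$ and $y_\ell=z_\ell$ shows that the sum of \eqref{eq:summand} over $\pi$ is
  \begin{align} \label{eq:final}
    \prod_{k=1}^{n}\prod_{i=1}^{r}\frac{z_{-i}-z_{c+n-k}}{z_{-i}-z_{n-k}}
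    =\prod_{i=0}^{r-1}\prod_{k=0}^{n-1}
    \frac{1-a\bm{p}^{\overline{i}}\bm{q}^{\overline{c+k}}}{1-a\bm{p}^{\overline{i}}\bm{q}^{\overline{k}}}.
  \end{align}
  This is the right-hand side of \eqref{eq:main}, in which the product over $j$ telescopes.
\end{proof}

As Kamioka observes, the other formulae mentioned in Section \ref{sec:introduction} are specializations.
We write $(b;q)_m=\prod_{i=0}^{m-1}(1-bq^i)$.

\begin{cor}[{Kamioka \cite[Theorem 9]{Kamioka2015}}] \label{cor:normtrace}
  For all integers $r,c,n\ge0$,
  \begin{align} \label{eq:normtrace}
    \sum_{\pi\in\mathcal{P}(r,c,n)}q^{|\pi|}a^{\mathsf{tr}_0(\pi)}
    \prod_{k=1}^{\pi_{1,1}}\frac{(q^{n-k+1};q)_{D_k}}{(aq^{n-k+1};q)_{D_k}}
    =\prod_{i=0}^{r-1}\prod_{j=0}^{c-1}\prod_{k=0}^{n-1}\frac{1-aq^{i+j+k+2}}{1-aq^{i+j+k+1}}.
  \end{align}
\end{cor}

\begin{proof}
  In Theorem \ref{thm:main} replace $a$ with $aq$, and every $p_i$ and $q_j$ with $q$.
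  The $i$-th factor of the numerator in \eqref{eq:omega} becomes $1-q^{n-k+i}$ for $i\le D_k$ and $1-aq^{n-k+i}$ for $i>D_k$.
  The $i$-th factor of the denominator becomes $1-aq^{n-k+i}$.
  The factors with $i>D_k$ cancel, which leaves \eqref{eq:normtrace}.
\end{proof}

Setting $a=1$ in \eqref{eq:normtrace} gives MacMahon's formula \eqref{eq:MacMahon}.
As a formal power series, the term of $\pi$ in \eqref{eq:main} differs from the monomial \eqref{eq:monomial}
only in total degrees at least $|\pi|+n-\pi_{1,1}+1>n$.
Letting $n\to\infty$ in \eqref{eq:main} therefore gives Gansner's formula \eqref{eq:Gansner},
with $q_0=a$ and $q_{-i}=p_i$, and with it Stanley's.

\begin{thebibliography}{99}

\bibitem{BenderKnuth}
E.~A. Bender and D.~E. Knuth, \emph{Enumeration of plane partitions},
J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

\bibitem{BiedenharnLouck}
L.~C. Biedenharn and J.~D. Louck, \emph{A new class of symmetric polynomials defined in terms of tableaux},
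Adv. in Appl. Math. \textbf{10} (1989), 396--438.

\bibitem{GansnerBurge}
E.~R. Gansner, \emph{The enumeration of plane partitions via the Burge correspondence},
Illinois J. Math. \textbf{25} (1981), 533--554.

\bibitem{GansnerHG}
E.~R. Gansner, \emph{The Hillman--Grassl correspondence and the enumeration of reverse plane partitions},
J. Combin. Theory Ser. A \textbf{30} (1981), 71--89.

\bibitem{GouldenGreene}
I.~Goulden and C.~Greene, \emph{A new tableau representation for supersymmetric Schur functions},
J. Algebra \textbf{170} (1994), 687--703.

\bibitem{Kamioka2015}
S.~Kamioka, \emph{Plane partitions with bounded size of parts and biorthogonal polynomials},
arXiv:1508.01674.

\bibitem{Kamioka2016}
S.~Kamioka, \emph{A triple product formula for plane partitions derived from biorthogonal polynomials},
FPSAC 2016, DMTCS Proc. \textbf{BC} (2016), 671--682.

\bibitem{Kamioka2017}
S.~Kamioka, \emph{Multiplicative partition functions for reverse plane partitions derived from an integrable dynamical system},
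FPSAC 2017, Article 29; arXiv:1701.06762.

\bibitem{Kreiman}
V.~Kreiman, \emph{Products of factorial Schur functions},
Electron. J. Combin. \textbf{15} (2008), Research Paper 84.

\bibitem{Lai}
T.~Lai, \emph{A new proof for a triple product formula for plane partitions},
arXiv:1710.02241.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Schur functions: theme and variations},
S\'em. Lothar. Combin. \textbf{28} (1992), 5--39.

\bibitem{MacMahon}
P.~A. MacMahon, \emph{Combinatory analysis}, vol.~2, Cambridge University Press, Cambridge, 1916.

\bibitem{McNamara}
P.~J. McNamara, \emph{Factorial Grothendieck polynomials},
Electron. J. Combin. \textbf{13} (2006), Research Paper 71; arXiv:math/0508192.

\bibitem{MPP}
A.~H. Morales, I.~Pak, and G.~Panova, \emph{Hook formulas for skew shapes III. Multivariate and product formulas},
Algebr. Comb. \textbf{2} (2019), 815--861; arXiv:1707.00931.

\bibitem{Okounkov}
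A.~Okounkov, \emph{Quantum immanants and higher Capelli identities},
Transform. Groups \textbf{1} (1996), 99--126; arXiv:q-alg/9602028.

\bibitem{PakPetrov}
I.~Pak and F.~Petrov, \emph{Hidden symmetries of weighted lozenge tilings},
arXiv:2003.14236.

\bibitem{Stanley}
R.~P. Stanley, \emph{The conjugate trace and trace of a plane partition},
J. Combin. Theory Ser. A \textbf{14} (1973), 53--65.

\end{thebibliography}

\end{document}
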